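\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\SR}{\epsilon_{\rm SR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Exact reconstruction and optimal two-sided bounds for the roton-maxon
spectrum from the static response of a dipolar condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static response of a flattened dipolar Bose-Einstein condensate to a weak
lattice is known to give an upper bound on its roton-maxon spectrum. We show
that the same measurement, resolved along the confined direction, determines
the Bogoliubov spectrum exactly. All bands follow from a variational formula
that contains the equilibrium density, the induced modulation and the dipole
strength, but not the scattering length, the quantum-fluctuation term or the
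trap. If only the sign of the nonlocal interaction is known, we find the exact
interval of lowest-band energies compatible with the data. Its relative width
is of order $k^4$ for phonons and of order the squared gap near the roton
instability, where the usual sum rule retains a finite relative error. Without
transverse resolution, a lower bound follows from the side peaks of the
momentum distribution and a rough bound on the stiffness of the transverse
profile. In the Thomas-Fermi model of the roton, this guarantees that the usual
sum rule is accurate to $0.71\%$ for $kl_z\le\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

The excitation spectrum of a quantum fluid is a dynamical property, yet much of
it can be learned at equilibrium. In superfluid $^4$He, both the structure
factor \cite{Feynman} and the static density response \cite{Boronat} give upper
bounds on the phonon-roton dispersion.

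Dipolar Bose-Einstein condensates (BECs) support rotons while remaining dilute
\cite{Santos}. These have been detected through their instability
\cite{Chomaz}, by Bragg spectroscopy \cite{Petter} and in density fluctuations
\cite{Hertkorn}. The roton energy is very sensitive to the scattering length
and to the treatment of quantum fluctuations \cite{Petter}, so it is valuable
to have relations between observables that involve neither.

Bisset, Blakie and Stringari \cite{BBS} proposed to measure the static response
$\chi(k)$ of a flattened condensate to a weak lattice, and to estimate the
lowest band from the sum-rule bound $\epsilon^2\le\hbar^2k^2/m\chi$. Their
numerical calculations showed this bound to be nearly saturated for a rotonized
gas, but not for a non-dipolar gas at short wavelengths. Uniform planar dipolar
condensates have now been realized, and their roton energy has been inferred
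from thermal fluctuations using the corresponding single-mode relation
\cite{Kalia}.

Sum rules have also been applied to strongly correlated dipolar gases
\cite{Filinov} and to supersolids \cite{Blakie}. A sharper estimate uses the
inverse cubic moment of the dynamic structure factor, which is related to the
collective inertia of nuclei \cite{Bohigas} and to the superfluid fraction in a
lattice \cite{Orso}. Such moment ratios bound the lowest mode only from above,
and do not by themselves tell how large the error is. Variational hydrodynamics
gives mode frequencies in terms of local thermodynamic functions \cite{Taylor},
but omits the quantum pressure and the nonlocal forces that produce the roton.

Here we replace the inequality of Ref.~\cite{BBS} by an equality, valid for
every Bogoliubov band at any density. The additional input is the transverse
profile of the density modulation. We then derive upper and lower bounds that
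require no interaction parameters, and prove that they are optimal. Finally, we
obtain a lower bound in terms of the two column-integrated observables of
Ref.~\cite{BBS}, and use it to account analytically for the accuracy of the sum
rule in dense condensates. The mathematical tools are established ones: the
ground-state representation of a quadratic form (see \cite{Frank} for nonlocal
forms), and the ideas behind the eigenvalue bounds of Barta \cite{Barta} and
Temple \cite{Temple}. The key observation is that the measured static response
can play the role of the ground state in this representation.

\section{Formalism}

We consider a zero-temperature condensate that is uniform in the $xy$ plane and
confined by a potential $V(z)$, with dipoles polarized along $z$. It obeys the
generalized Gross-Pitaevskii equation (GPE) \cite{Lima,Wachtler,BBS}
\begin{equation}
i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V(z)+2V_{\rm L}\cos kx
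+U*|\psi|^2+\gamma_{\rm QF}|\psi|^3\Big]\psi ,
\end{equation}
where $V_{\rm L}$ is the strength of a weak lattice with $k>0$, and
$\gamma_{\rm QF}$ is the Lee-Huang-Yang (LHY) coefficient. The Fourier
transform of the interaction $U$ is
\begin{equation}
g_s-g_{\rm dd}+\frac{3g_{\rm dd}k_z^2}{k^2+k_z^2}
=g_s+2g_{\rm dd}-\frac{3g_{\rm dd}k^2}{k^2+k_z^2},
\label{U}
\end{equation}
with $g_s$ and $g_{\rm dd}$ the contact and dipolar couplings. We write the
unperturbed density as $n_0n(z)$, with $n>0$ and $\int n\,dz=1$, and use the
notation $\av{f}=\int nf\,dz$, $\av{f,g}=\av{fg}$ and $\|f\|^2=\av{f^2}$.

Setting $\psi=\sqrt{n_0n}\,[1+(f+is)\cos kx]e^{-i\mu t/\hbar}$ and linearizing
in the real functions $f(z,t)$ and $s(z,t)$ gives \cite{Santos,Baillie}
\begin{equation}
\hbar\,\partial_tf=Ks,\qquad -\hbar\,\partial_ts=Af+2V_{\rm L},
\label{lin}
\end{equation}
where
\begin{equation}
K=\epsilon_0+D,\qquad Df=-\frac{\hbar^2}{2m}\frac{(nf')'}{n},\qquad A=K+W-J,
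\end{equation}
and $\epsilon_0=\hbar^2k^2/2m$. Here $W$ is a multiplication operator and
$(Jf)(z)=\int J(z,z')n(z')f(z')\,dz'$. By Eq.~(\ref{U}),
\begin{equation}
W(z)=2(g_s+2g_{\rm dd})n_0n+3\gamma_{\rm QF}(n_0n)^{3/2},\qquad
J(z,z')=3g_{\rm dd}n_0k\,e^{-k|z-z'|}.
\label{WJ}
\end{equation}

Most of our results do not depend on these particular expressions. We call a
model \emph{admissible} if $W$ is bounded, the kernel $J$ is bounded, symmetric
and nonnegative, and the condensate is stable at the wavevector $k$, meaning
$A>0$. This includes non-dipolar gases ($J=0$) and other local equations of
state. It also includes dipoles tilted by an angle $\alpha$ in the $yz$ plane,
for which $J$ is multiplied by $\cos^2\alpha$. Throughout, the confinement is
assumed to give $D$, and hence $A$, a discrete spectrum. Trial functions are
required to have finite kinetic energy $\av{f,Kf}$.

For $V_{\rm L}=0$, Eq.~(\ref{lin}) gives the Bogoliubov problem
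$Af=\epsilon^2K^{-1}f$. The bands $\epsilon_1\le\epsilon_2\le\dots$ therefore
obey the min-max principle
\begin{equation}
\epsilon_j^2=\min_{\dim F=j}\ \max_{f\in F}\ \frac{\av{f,Af}}{\av{f,K^{-1}f}} .
\label{minmax}
\end{equation}

\section{Sum rules and the static response profile}

The stationary solution of Eq.~(\ref{lin}) is $s=0$, $f=-2V_{\rm L}r$, where
\begin{equation}
Ar=1 .
\label{static}
\end{equation}
To first order in $V_{\rm L}$ the density is
\begin{equation}
|\psi|^2=n_0\big[n(z)-4V_{\rm L}u(z)\cos kx\big],\qquad u=nr .
\end{equation}
Both $n$ and $u$ can thus be read from images taken along the lattice stripes.
We refer to $r$ as the response profile.

The observables of Ref.~\cite{BBS} are the relative amplitude $\Delta n$ of the
column-density modulation and the fraction $N_k/N$ of atoms in one side peak of
the momentum distribution. They are the first two moments of the profile,
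\begin{equation}
\Delta n=2V_{\rm L}\chi=4V_{\rm L}\av{r},\qquad N_k/N=V_{\rm L}^2\av{r^2}.
\label{obs}
\end{equation}
In this notation the sum-rule bound reads
\begin{equation}
\epsilon_1^2\le\SR^2=\epsilon_0/\av{r}.
\end{equation}

In any admissible model the response profile is strictly positive. To see this,
suppose that $Af\ge0$, and split $f=f_+-f_-$ into its positive and negative
parts. The local terms of $A$ do not couple these parts, so
\begin{equation}
0\le\av{f_-,Af}=-\av{f_-,Jf_+}-\av{f_-,Af_-}.
\label{maxprinc}
\end{equation}
Since $J\ge0$ pointwise and $A>0$, we must have $f_-=0$. In particular $r\ge0$.
With $w=\sup|W|$ it follows that
\begin{equation}
(K+w)r=1+Jr+(w-W)r\ge1+Jr .
\label{super}
\end{equation}
Applying the argument of Eq.~(\ref{maxprinc}) to the operator $K+w$ and the
function $r-1/(\epsilon_0+w)$ then gives
\begin{equation}
r(z)\ge\frac{1}{\epsilon_0+w}>0 .
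\label{pos}
\end{equation}

\section{Exact roton-maxon dispersion}

Positivity allows us to write any density fluctuation as $f=rg$. We claim that
its energy is
\begin{equation}
\av{rg,Arg}=\cA[g]\equiv\int\Big(ug^2+\frac{\hbar^2}{2m}\frac{u^2}{n}g'^2\Big)dz
+\frac12\iint J(z,z')u(z)u(z')\,[g(z)-g(z')]^2dz\,dz' .
\label{identity}
\end{equation}
The local interaction $W$ has dropped out.

For the derivation, first take $g$ with compact support. Equation
(\ref{static}) gives $\int ug^2dz=\av{rg^2,Ar}$, which we subtract from
$\av{rg,Arg}$. The terms containing $\epsilon_0$ and $W$ cancel. After
integration by parts, the terms containing $D$ combine according to
\begin{equation}
[(rg)']^2-r'(rg^2)'=r^2g'^2 .
\end{equation}
The nonlocal terms leave $\iint J\,u(z)u(z')[g(z)^2-g(z)g(z')]\,dz\,dz'$, which
becomes the last term of Eq.~(\ref{identity}) on symmetrizing. A general $f$ is
a limit of compactly supported functions in the norm $\av{f,Kf}^{1/2}$. The
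three terms of $\cA$ are nonnegative, so each converges along such a sequence,
and the identity extends to all $f$. Only $Ar=1$, $r>0$ and the stated
properties of $W$ and $J$ were used.

The denominator of Eq.~(\ref{minmax}) also depends only on the data. Completing
the square gives
\begin{equation}
\av{rg,K^{-1}rg}=\cM[g]\equiv\max_s\Big\{2\int ugs\,dz-\cK[s]\Big\},\qquad
\cK[s]=\int n\Big(\epsilon_0s^2+\frac{\hbar^2}{2m}s'^2\Big)dz .
\end{equation}
We thus obtain our first main result: every band is given exactly by
\begin{equation}
\epsilon_j^2=\min_{\dim G=j}\ \max_{g\in G}\ \frac{\cA[g]}{\cM[g]} .
\label{exact}
\end{equation}
For the lowest band, optimizing the amplitude of $s$ puts this in the form
\begin{equation}
\frac1{\epsilon_1}=\max_{g,s}\ \frac{\int ugs\,dz}{\sqrt{\cA[g]\,\cK[s]}} .
\label{lowest}
\end{equation}
The sum rule of Ref.~\cite{BBS} is the trial choice $g=s=1$.

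Apart from the mass and the measured profiles, Eq.~(\ref{exact}) requires only
$g_{\rm dd}n_0$, which is fixed by the magnetic moment and the areal density.
It also yields the odd bands of a symmetric trap, although the lattice does not
couple to them. For a non-dipolar gas no interaction parameter is needed at any
$k$, including the short wavelengths at which the sum rule fails.

In the generalized GPE, moreover, $W$ does not depend on $k$, so a single
lattice wavelength determines the whole dispersion. At another wavevector $q$,
one uses $\epsilon_0(q)$ in $\cK$ and replaces $\cA$ by
\begin{equation}
\cA[g]+[\epsilon_0(q)-\epsilon_0(k)]\int\frac{u^2}{n}g^2dz
-\iint(J_q-J_k)\,(ug)(z)\,(ug)(z')\,dz\,dz' ,
\end{equation}
where $J_q$ is the kernel (\ref{WJ}) at wavevector $q$. Comparing
reconstructions from two lattices tests the locality of the LHY term.

Replacing $g$ and $s$ by their absolute values cannot decrease the quotient in
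Eq.~(\ref{lowest}). The lowest mode can therefore be chosen nonnegative. If the
model is symmetric under $z\to-z$, it can also be chosen even, by taking its
even part.

This positivity makes the reconstruction stable against imaging errors. Solving
Eq.~(\ref{static}) directly for $W$ would require second derivatives of the
data, whereas Eq.~(\ref{lowest}) contains none. Suppose that $u$ and $n$ are
known pointwise to within factors $e^{\pm\eta_u}$ and $e^{\pm\eta_n}$. For
$g,s\ge0$ the numerator, $\cA$ and $\cK$ are then known to within
$e^{\pm\eta_u}$, $e^{\pm(2\eta_u+\eta_n)}$ and $e^{\pm\eta_n}$, respectively.
Hence
\begin{equation}
|\delta\ln\epsilon_1|\le2\eta_u+\eta_n ,
\end{equation}
however rapidly the errors vary and however soft the roton is.

\section{Optimal two-sided bounds}

We now suppose that $J$ is also unknown, apart from its sign. Let $\epsilon_-$
be the value of Eq.~(\ref{lowest}) with the double integral omitted from $\cA$,
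and let
\begin{equation}
\epsilon_+^2=\frac{\av{r}}{\av{r,K^{-1}r}} .
\end{equation}
Both are determined by $n$ and $u$ alone. Our second main result is that every
admissible model obeys
\begin{equation}
\frac{\epsilon_0}{\sup r}\le\epsilon_-^2\le\epsilon_1^2\le\epsilon_+^2\le\SR^2 ,
\label{chain}
\end{equation}
and that the inner bounds are optimal. Precisely, if $r$ is not constant, the
values of $\epsilon_1$ in the admissible models with the given $n$ and $u$ fill
exactly the interval $[\epsilon_-,\epsilon_+)$. If $r$ is constant, all members
of Eq.~(\ref{chain}) coincide. The upper bound is the familiar ratio of the
inverse linear and inverse cubic moments \cite{Bohigas,Orso}; what is new is
the lower bound and the optimality of both.

We first prove Eq.~(\ref{chain}). The Cauchy-Schwarz inequality gives
\begin{equation}
\Big(\int ugs\,dz\Big)^2\le\int ug^2dz\int us^2dz
\le\frac{\sup r}{\epsilon_0}\,\cK[s]\int ug^2dz ,
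\end{equation}
which implies the first inequality, a bound of Barta's type \cite{Barta}. The
second holds because the omitted double integral is nonnegative. Indeed,
Eq.~(\ref{exact}) shows that at fixed data every band is nondecreasing in $J$,
so setting $J=0$ bounds all bands from below. The third is the choice $g=1$.
For the last, put $\tilde r=r-\av{r}$. Since $K1=\epsilon_0$,
\begin{equation}
\frac1{\epsilon_+^2}=\frac1{\SR^2}+\frac{\av{\tilde r,K^{-1}\tilde r}}{\av{r}} .
\label{gap}
\end{equation}
Equality of $\epsilon_1$ and $\epsilon_+$ would make $r$ an eigenfunction.
Then $\epsilon_1^2r=KAr=\epsilon_0$, so $r$ would be constant.

To prove optimality, we construct models that reproduce the data. Let $E$ be
the operator with kernel $e^{-k|z-z'|}$, and for $t\ge0$ define
\begin{equation}
A_t=A_-+tL,\qquad A_-=K+W-\frac{Jr}{r},\qquad Lf=\frac{Er}{r}f-Ef .
\label{family}
\end{equation}
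The functions $Jr/r$ and $Er/r$ are bounded by Eq.~(\ref{pos}). Each $A_t$ has
the dipolar kernel $te^{-k|z-z'|}$ and satisfies $A_tr=1$. Equation
(\ref{identity}) therefore applies and shows that $A_t>0$. These models are all
admissible, and the one with $t=0$ has $\epsilon_1=\epsilon_-$.

The form of $L$ is the double integral in Eq.~(\ref{identity}) with $J$
replaced by $E$. Thus $L$ is bounded and nonnegative, and its null space is
spanned by $r$. Write
\begin{equation}
A_t^{-1}=A_-^{-1/2}(1+tB)^{-1}A_-^{-1/2},\qquad B=A_-^{-1/2}LA_-^{-1/2}.
\end{equation}
As $t\to\infty$, the middle factor converges strongly to the projector onto
$A_-^{1/2}r$. Because $A_-^{-1/2}$ is compact, $A_t^{-1}$ converges in norm to
$|r\rangle\langle r|/\av{r}$. Hence
$\epsilon_1^{-2}=\|K^{-1/2}A_t^{-1}K^{-1/2}\|$ tends to $\epsilon_+^{-2}$.
It is continuous in $t$, so every value in $[\epsilon_-,\epsilon_+)$ is
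attained, which completes the proof.

A lowest-band energy measured outside this interval, for example from the
oscillations after lattice removal \cite{BBS}, would rule out every admissible
model at once. It could not be explained by adjusting the scattering length or
the local LHY term.

\section{Lower bound from the side peaks}

Transverse resolution is demanding, so we return to the column-integrated
observables (\ref{obs}). They determine the relative variance of the response
profile,
\begin{equation}
\kappa=\frac{\|\tilde r\|^2}{\av{r}^2}=\frac{16N_k}{N(\Delta n)^2}-1 ,
\end{equation}
without calibration of the lattice. The single-mode relation between $N_k$ and
$\chi$ used in Ref.~\cite{BBS} is the statement $\kappa=0$. We show that its
violation controls the error of the sum rule.

The further input concerns deformations that leave the column density
unchanged. Let $\Gamma>0$ and $\Delta\ge0$ be any constants such that
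\begin{equation}
\av{f,Af}\ge\Gamma\|f\|^2,\qquad \av{f,Df}\ge\Delta\|f\|^2
\qquad\text{whenever }\av{f}=0 .
\label{Gamma}
\end{equation}
In a symmetric model only even $f$ need be considered. Define
$\Omega^2=\Gamma(\epsilon_0+\Delta)$ and
$\theta=\epsilon_0/(\epsilon_0+\Delta)\le1$. Our third main result is that, for
$\Omega>\SR$,
\begin{align}
1\le\frac{\SR^2}{\epsilon_1^2}&\le1+\frac{\kappa\theta\,\Omega^2}{\Omega^2-\SR^2},
\label{errSR}\\
1\le\frac{\epsilon_+^2}{\epsilon_1^2}&\le1+\frac{\kappa\theta\,\epsilon_+^2}{\Omega^2-\epsilon_+^2}.
\label{errplus}
\end{align}
As in Temple's inequality \cite{Temple}, only a rough value of $\Omega$ is
needed. For instance, knowing that $\Omega^2\ge2\SR^2$ already gives
$\SR^2/(1+2\kappa)\le\epsilon_1^2\le\SR^2$.

For the proof, decompose $f=\alpha r+h$ with $\av{h}=0$, and put
$X=|\alpha|\av{r}^{1/2}$ and $Y=\Gamma^{1/2}\|h\|$. The cross term of $A$
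vanishes because $\av{h,Ar}=\av{h}=0$, so $\av{f,Af}\ge X^2+Y^2$. The operator
$K^{-1}$ preserves the zero-mean functions, and on them its norm is at most
$1/(\epsilon_0+\Delta)$. The cross term
$\av{r,K^{-1}h}=\av{\tilde r,K^{-1}h}$ is bounded accordingly, and we find
\begin{equation}
\av{f,K^{-1}f}\le aX^2+2\beta XY+dY^2,\qquad
a=\frac1{\epsilon_+^2},\quad d=\frac1{\Omega^2},\quad
\beta^2=\frac{\kappa\theta}{\SR^2\Omega^2}.
\end{equation}
Since $a>d$, we may use $2\beta XY\le\beta^2X^2/(a-d)+(a-d)Y^2$. Equation
(\ref{minmax}) then gives
\begin{equation}
\frac1{\epsilon_1^2}\le a+\frac{\beta^2}{a-d}.
\end{equation}
Multiplying by $\epsilon_+^2$ and using $\epsilon_+\le\SR$ yields
Eq.~(\ref{errplus}). From Eq.~(\ref{gap}) we have
$1\le a\SR^2\le1+\kappa\theta$, and inserting these two limits yields
Eq.~(\ref{errSR}). Except for the restriction to even functions, this argument
uses neither the sign of $J$ nor the planar geometry. It therefore applies to
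tubes as well.

A useful general choice of $\Gamma$ follows from the second eigenvalue
$\lambda_2$ of $A$ and its normalized lowest eigenfunction $\phi$. For
$\av{f}=0$ we have $\av{\phi,f}^2\le(1-\av{\phi}^2)\|f\|^2$, so one may take
\begin{equation}
\Gamma=\lambda_2\av{\phi}^2 .
\label{lambda2}
\end{equation}

\section{Extent of the single-mode regime}

We now specialize to Eq.~(\ref{WJ}) in a harmonic trap with frequency
$\omega_z$ and oscillator length $l_z$, with $g_{\rm dd}>0$ and $W>0$. We take
$\Delta>0$ to be the gap of $D$. The sum rule is then never exact. A constant
$r$ would require $W-J1$ to be constant, and hence zero, whereas $W$ has
Gaussian tails and $J1$ has exponential ones. To estimate the width of the
optimal interval, we apply Eq.~(\ref{errplus}) to the model $A_-$ of
Eq.~(\ref{family}), whose lowest energy is $\epsilon_-$.

\emph{Phonons.} As $k\to0$, both $J$ and $Jr/r$ are uniformly $O(k)$. Thus $A$
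and $A_-$ tend to $D+W>0$, $\Gamma$ stays positive for both, and $r$ tends to a
nonconstant limit. Since $\theta$ and $\epsilon_+^2$ are $O(k^2)$,
\begin{equation}
\epsilon_+/\epsilon_-=1+O(k^4),
\end{equation}
while Eq.~(\ref{gap}) shows that $\SR/\epsilon_1-1$ is of order $k^2$. The
corresponding accuracy of the upper bound in uniform superfluids was noted in
Ref.~\cite{Orso}.

\emph{Soft rotons.} For definiteness, we approach the instability at fixed $k$,
$n$ and $W$, by increasing the strength of $J$ until the lowest eigenvalue of
$A$ vanishes at $J=J_c$. Because $J_c>0$ everywhere, taking the absolute value
of a function that changes sign strictly lowers $\av{f,Af}$. The normalized
zero mode $f_c$ therefore has one sign and is unique. It is not constant, since
$A1\to\epsilon_0$ at large $|z|$. Taking $f_c\ge0$, the eigenfunction expansion
of $r=A^{-1}1$ gives $\|r\|\to\infty$ and $r/\|r\|\to f_c$. In particular,
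$\kappa$ remains finite and $\SR\to0$.

We need to check that $\Gamma$ stays positive for $A_-$. Let
$\sigma=1/\cosh kz$. The kernel $e^{-k|z-z'|}$ lies between
$e^{-k|z|}e^{-k|z'|}$ and $e^{-k|z|}e^{k|z'|}$. Near threshold there are
consequently fixed positive constants such that
\begin{equation}
c_1\|r\|\sigma\le Jr\le c_2\|r\|\sigma,\qquad (K+w)\sigma\le c_3\sigma .
\end{equation}
The last inequality holds because $-\sigma''\le k^2\sigma$ and $n$ decreases at
large $|z|$. Equations (\ref{super}) and (\ref{maxprinc}) now give
$r\ge(c_1/c_3)\|r\|\sigma$. Hence $f_c>0$, and $Jr/r$ is uniformly bounded and
converges in measure to $J_cf_c/f_c$. As the resolvents are compact, $A_-$
converges in the norm-resolvent sense to $K+W-J_cf_c/f_c$. This Schr\"odinger
operator has the positive zero mode $f_c$, which is therefore its nondegenerate
ground state. Equation (\ref{lambda2}) then keeps $\Gamma$ bounded away from
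zero.

Equations (\ref{errplus}) and (\ref{gap}) give
\begin{equation}
\frac{\epsilon_+}{\epsilon_-}=1+O(\epsilon_1^2),\qquad
\frac{\SR^2}{\epsilon_1^2}\to\frac{\epsilon_0\av{f_c,K^{-1}f_c}}{\av{f_c}^2}>1 .
\end{equation}
The two parameter-free bounds thus become exact as the roton softens. The sum
rule keeps a finite relative error, even though its response is dominated by a
single mode.

\emph{Dense condensates.} It remains to see why that error is small. Santos,
Shlyapnikov and Lewenstein \cite{Santos} described the roton for
$\mu\gg\hbar\omega_z$ and $g_s\approx g_{\rm dd}$, without the LHY term, using
the Thomas-Fermi profile $n\propto1-\xi^2$. Here $\xi=z/Z$, $Z$ is the
Thomas-Fermi radius, and $kZ\gg1$. To leading order in $g_{\rm dd}/g_s-1$, and
in units $\hbar\omega_z=1$, their Eq.~(7) corresponds to $K=\epsilon_0$ and
\begin{equation}
\epsilon_0Af=\big[\epsilon_0^2-p(1-\xi^2)\big]f
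-\tfrac12\,\partial_\xi^2\big[(1-\xi^2)f\big],\qquad p=2b\epsilon_0,
\label{TF}
\end{equation}
where $b=(g_{\rm dd}-g_s)n_0n(0)$. The statements below are exact for this
reduced model, and inherit its neglect of edge effects.

We take $b\ge0$, $\Delta=0$ and $\theta=1$. The lowest mode of the
Sturm-Liouville operator (\ref{TF}) is even. Its differential part has
eigenvalues $1,3,6,\dots$, with Gegenbauer eigenfunctions of degrees
$0,1,2,\dots$. Using $\av{\xi^2}=1/5$ and the Cauchy-Schwarz inequality
$\av{1,A^{-1}1}\av{1,A1}\ge1$, we have
\begin{equation}
\SR^2\le\epsilon_0\av{1,A1}=\epsilon_0^2+1-\tfrac45p .
\label{TFup}
\end{equation}
Stability at $\epsilon_0=1$ requires the right side to be positive, so that
$b<5/4$ and $p<5\epsilon_0/2$. On even zero-mean functions the differential
part is at least $6$, so we may take
\begin{equation}
\Omega^2=\epsilon_0^2+6-p>\epsilon_0^2-\tfrac52\epsilon_0+6\ge\tfrac{71}{16}.
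\label{TFOmega}
\end{equation}
This supplies a value of $\Omega$ for Eq.~(\ref{errSR}) that is independent of
the interaction parameters.

We can also bound $\kappa$ in advance. Write $r=\av{r}(1+h)$, so that
$\av{h}=0$ and $\kappa=\|h\|^2$. Projecting Eq.~(\ref{static}) onto $h$ gives
$\epsilon_0\av{h,Ah}=-p\av{h,\xi^2}$. The variance of $\xi^2$ is
$3/35-1/25=8/175$, and so $\kappa\le(8/175)p^2/\Omega^4$. Equations
(\ref{TFup}) and (\ref{TFOmega}) also give $\Omega^2-\SR^2\ge5-p/5$. Inserting
these in Eq.~(\ref{errSR}), and using $p<5\epsilon_0/2$, we obtain for
$\epsilon_0<10$
\begin{equation}
\frac{\SR^2}{\epsilon_1^2}-1\le
\frac{2\epsilon_0^2}{7\,(\epsilon_0^2-\frac52\epsilon_0+6)(5-\frac12\epsilon_0)} .
\end{equation}
The right side is increasing for $\epsilon_0\le2$. It equals $8/567$ at
$\epsilon_0=1$ and $2/35$ at $\epsilon_0=2$. For every stable $b\ge0$, the sum
rule therefore overestimates the energy by less than $0.71\%$ for
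$kl_z\le\sqrt2$, which is approximately where the roton softens \cite{Santos},
and by less than $2.9\%$ for $kl_z\le2$. The reason is that the dipolar
interaction makes the transverse profile stiff, with a flat lowest mode at
$b=0$, while stability limits how far $b$ can distort it.

\section{Conclusions}

We have shown that the equilibrium density and the response profile to one weak
lattice, together with the dipole strength, determine all Bogoliubov bands of a
flattened dipolar condensate. Without the dipole strength, they confine the
lowest band to an interval that cannot be narrowed within the admissible
models. This interval closes for phonons and at the roton instability. When
only column-integrated data are available, the side-peak weight and a rough
stiffness bound provide an error bar for the sum rule.

These results concern linear response at zero temperature in theories of the
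form (\ref{lin}). They do not cover the frequency-dependent self-energies or
multiparticle continua of the full many-body problem. We have not evaluated the
bounds numerically for particular experimental parameters, and in a dense gas
far from instability the interval may be wide, so that Eq.~(\ref{exact}) or
Eq.~(\ref{errSR}) should be used. Comparing the static reconstruction with a
measured frequency would test for physics beyond the generalized GPE without
requiring knowledge of the scattering length.

\end{document}
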